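\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A uniform Hal\'asz theorem for Beurling numbers]{A uniform Hal\'asz theorem for Beurling numbers without hypotheses on the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hal\'asz's inequality, in its sharp form and uniformly in the multiplicative function, for every Beurling number system in which $N(x)/x$ is a regularly varying function of $\log x$ of index greater than $-1$. We also characterize the systems that obey Hal\'asz's dichotomy. For systems with $N(x)\ll x$ and positive lower logarithmic density, we show that the bound $\psi(x)\ll x(\log\log x)^{\theta}$ suffices for the zero mean-value theorem exactly when $\theta\le 1/2$.
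\end{abstract}

\maketitle

\section{Introduction}

Hal\'asz's theorem \cite{H68} says that a multiplicative function of modulus at most one has mean-value zero unless it resembles $n^{it}$ for some $t$. Versions for abstract number systems were given by Zhang \cite{Z87} and by Lucht and Reifenrath \cite{LR}. After further work of Debruyne, Diamond, and Vindas \cite{DDV} and of Zhang (see \cite[Theorem 1.1]{DMV}), the weakest hypotheses that we know of in the literature were reached by Debruyne, Maes, and Vindas \cite{DMV}; compare the recent account in \cite[Section 5]{V}.

A Beurling prime system is an unbounded sequence $1<p_1\le p_2\le\dots$, and its integers $n_k$ are the finite products of these primes, listed with multiplicity \cite{DZ}. We write $N(x)$ for the number of $n_k\le x$ and put
\[
\Pi(x)=\sum_{p_k^{j}\le x}\frac1j,\qquad \psi(x)=\int_1^x\log u\dd\Pi(u),\qquad \widehat G(s)=\int_{1^-}^\infty x^{-s}\dd G(x),
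\]
where $s=\sigma+it$. The zeta function is $\zeta=\widehat N$.

\begin{theorem}[Debruyne, Maes, and Vindas \cite{DMV}]\label{thDMV}
Assume that $\psi(x)\ll x$ and
\begin{equation}\label{logdens}
\int_{1^-}^x\frac{\mathrm{d}N(u)}{u}\asymp\log x .
\end{equation}
Let $G(x)=\sum_{n_k\le x}g(n_k)$, with $g$ completely multiplicative and $|g|\le1$. For real $c,\alpha$ and a slowly varying $L$ of modulus one, we have
\[
\int_1^x\frac{G(u)}u\dd u=\frac{cx^{1+i\alpha}}{(1+i\alpha)^2}L(\log x)+o(x)
\]
if and only if, locally uniformly in $t$,
\[
\widehat G(s)=\frac{c}{s-1-i\alpha}L\Big(\frac1{\sigma-1}\Big)+o\Big(\frac1{\sigma-1}\Big).
\]
When $N(x)\sim ax$, these relations are equivalent to $G(x)=\frac{cx^{1+i\alpha}}{1+i\alpha}L(\log x)+o(x)$.
\end{theorem}

This theorem needs Chebyshev's bound, and it concerns one fixed function $g$. For the natural numbers much more is known: there is a sharp inequality for $G(x)$ in which $g$ may vary with $x$ \cite{Mon,GS,GHS}. Our main purpose is to prove that inequality for Beurling numbers with no assumption on the primes, and without requiring the integers to have a density (Theorem \ref{thU}). We also determine exactly which systems obey the qualitative dichotomy (Theorem \ref{thRV}). Lastly, we return to the irregular systems allowed by \eqref{logdens} and find the largest power of $\log\log x$ by which Chebyshev's bound can be relaxed when $c=0$ (Theorem \ref{thC}).

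Several of our tools are borrowed. The separation of small and large primes is in the spirit of Daboussi \cite{Dab}, and the use of three convolution factors is in that of Granville, Harper, and Soundararajan \cite{GHS}. The limiting integral equation goes back to Wirsing \cite{W}; we estimate its solutions by the Hal\'asz--Montgomery method, as was done in \cite{GS}.

Here is the simplest case of the main result.

\begin{corollary}
If $N(x)\sim ax$ with $a>0$, then, uniformly for completely multiplicative $g$ with $|g|\le1$,
\[
\frac{|G(x)|}{ax}\le4(1+\Delta)e^{-\Delta}+o(1),\quad\text{where}\quad
e^{-\Delta}=\max_{t\in\mathbb R}\frac{|\widehat G(1+1/\log x+it)|}{|1+it|\,\zeta(1+1/\log x)} .
\]
\end{corollary}

\section{Main results and some consequences}

As in \cite{DMV,DZ}, number systems need not be discrete. Thus $\mathrm d\Pi$ is any non-negative measure on $(1,\infty)$, $\mathrm dN=\exp^*(\mathrm d\Pi)$ with respect to multiplicative convolution, and $\zeta(s)$ is assumed to converge for $\sigma>1$. The letter $g$ always denotes a Borel function with $|g|\le1$, and $\mathrm dG=\exp^*(g\dd\Pi)$. For $\delta\ge0$ put
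\[
D_\delta(g,t)=\int_1^\infty\frac{1-\Re(g(u)u^{-it})}{u^{1+\delta}}\dd\Pi(u),\qquad D=D_0 .
\]
Then $|\widehat G(1+\delta+it)|=\zeta(1+\delta)e^{-D_\delta(g,t)}$ for $\delta>0$. We also set
\begin{equation}\label{Delta}
\Delta(g,y)=\min_{t\in\mathbb R}\big(D_{1/y}(g,t)+\log|1+it|\big).
\end{equation}
The first two theorems are proved in Section \ref{secU}.

\begin{theorem}\label{thU}
Suppose that, for some $\tau>0$ and some positive slowly varying $\ell$,
\begin{equation}\label{logRV}
N(x)\sim x(\log x)^{\tau-1}\ell(\log x).
\end{equation}
Then, as $x\to\infty$ and uniformly in $g$,
\begin{equation}\label{main}
\frac{|G(x)|}{N(x)}\le C_\tau(1+\Delta)e^{-\Delta}+o(1),\qquad \Delta=\Delta(g,\log x).
\end{equation}
The constant $C_\tau$ depends only on $\tau$, and one may take $C_1=4$. Moreover, if $t$ attains the minimum in \eqref{Delta} for $y=\log x$, then, uniformly in $g$,
\begin{equation}\label{lip}
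\frac{G(X)}{X^{it}N(X)}=\frac{G(x)}{x^{it}N(x)}+o(1)\qquad\text{as } x\to\infty,\ \frac{\log X}{\log x}\to1 .
\end{equation}
\end{theorem}

The factor $(1+\Delta)e^{-\Delta}$ has the best possible order already for the natural numbers \cite{GS}. When $\zeta$ is the $\tau$-th power of Riemann's zeta function, estimates of this type with explicit error terms are in \cite{GHS}. Our $o(1)$ terms depend on the system, and we obtain no rate for them.

For a fixed $g$, a still weaker condition on $N$ is both necessary and sufficient.

\begin{theorem}\label{thRV}
A number system satisfies
\begin{equation}\label{RV}
N(\lambda x)\sim\lambda N(x)\quad\text{for all }\lambda>0,\qquad\text{and}\qquad\zeta(1^+)=\infty,
\end{equation}
if and only if every $g$ obeys one of the following alternatives.
\begin{itemize}
\item[(a)] $D(g,t)=\infty$ for all $t$, and $G(x)=o(N(x))$.
\item[(b)] $D(g,\alpha)<\infty$ for exactly one $\alpha$, and, for all $\lambda>0$,
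\[
G(\lambda x)=\lambda^{1+i\alpha}G(x)+o(N(x)),\qquad
\limsup_{x\to\infty}\frac{|G(x)|}{N(x)}=\frac{e^{-D(g,\alpha)}}{|1+i\alpha|}.
\]
\end{itemize}
\end{theorem}

Next we allow $N(x)/x$ to oscillate. By \cite[Lemma 3.3]{DMV}, condition \eqref{logdens} is equivalent to each of
\begin{equation}\label{mertens}
\int_1^x\frac{\mathrm d\Pi(u)}u=\log\log x+O(1),\qquad \zeta(\sigma)\asymp\frac1{\sigma-1}\quad(\sigma\to1^+).
\end{equation}
In view of Dini's theorem, the non-trivial implication in the case $c=0$ of Theorem \ref{thDMV} is therefore the statement
\begin{equation}\label{H0}
\int_1^x\frac{G(u)}u\dd u=o(x)\quad\text{for every $g$ such that $D(g,t)=\infty$ for all $t$.}
\end{equation}

\begin{theorem}\label{thC}
Consider number systems satisfying \eqref{logdens}.
\begin{itemize}
\item[(i)] If $\psi(x)\ll x\sqrt{\log\log x}$, then \eqref{H0} holds if and only if $N(x)\ll x$.
\item[(ii)] For each $\theta>1/2$ there is such a system with $N(x)\ll x$ and $\psi(x)\ll x(\log\log x)^\theta$ for which \eqref{H0} fails.
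\end{itemize}
\end{theorem}

The proof occupies Sections \ref{secC1} and \ref{secC2}. The hypotheses of Theorem \ref{thDMV} imply $N(x)\ll x$ \cite[Corollary 3.2]{DMV}, so (i) contains its case $c=0$. Theorem \ref{thC} makes no claim about $c\neq0$.

\begin{corollary}
Under \eqref{RV}, the M\"obius measure $\mathrm dM=\exp^*(-\mathrm d\Pi)$ satisfies $M(x)=o(N(x))$. Under \eqref{logRV}, alternative \textup{(b)} comes with the formula
\[
\frac{G(x)}{N(x)}=\frac{x^{i\alpha}}{1+i\alpha}\exp\Big(-\int_1^x\frac{1-g(u)u^{-i\alpha}}u\dd\Pi(u)\Big)+o(1).
\]
\end{corollary}

\begin{proof}
The function $D(-1,t)$ is even, so (b) could only hold for $g=-1$ with $\alpha=0$. But $D(-1,0)=\infty$. The second assertion follows from Lemma \ref{lemD}, applied to $g(u)u^{-i\alpha}$, and from \eqref{twist} below.
\end{proof}

\begin{remark}
Condition \eqref{RV} does not suffice for \eqref{main}. For $\mathrm d\Pi(u)=\mathrm du$, the classical Bessel function asymptotics give $N(x)\sim cx(\log x)^{-3/4}e^{2\sqrt{\log x}}$. If $g$ is the indicator of $[1,\sqrt x]$, then $\Delta\gg\log x$, whereas $0\le N(x)-G(x)\le\int_{\sqrt x}^xN(x/u)\dd u=o(N(x))$.
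\end{remark}

\begin{remark}
On a discrete system, let $f$ be any multiplicative function with $|f|\le1$, and let $g$ be the completely multiplicative function that agrees with $f$ on the primes. Then $f=g*h$ with $h(p)=0$ and $|h(p^j)|\le2$, so $\sum|h(n_k)|n_k^{-3/4}\ll1$. Inserting \eqref{main} in $\sum h(n_k)G(x/n_k)$ shows that \eqref{main} also holds for the sum function of $f$, with a constant depending on the system.
\end{remark}

\section{Auxiliary estimates}

From now on we use the variable $v=\log u$, convolutions are additive, and $s$ is real. Let $\mu,\nu,\gamma$ be the images of $u^{-1}\mathrm d\Pi$, $u^{-1}\mathrm dN$, $u^{-1}\mathrm dG$. Regarding $g$ as a function of $v$, we have $\nu=\exp^*\mu$ and $\gamma=\exp^*(g\mu)$. Fourier transforms are $\hat\beta(t)=\int e^{-itv}\dd\beta(v)$. Put $Z(\delta)=\zeta(1+\delta)$ and
\[
k_0(v)=e^{-v}1_{[0,\infty)}(v),\quad R(y)=k_0*\nu(y)=\frac{N(e^y)}{e^y},\quad m_g(y)=\frac{k_0*\gamma(y)}{R(y)}=\frac{G(e^y)}{N(e^y)}.
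\]
For $\delta>0$ we factor $\gamma=\gamma_\delta*\tilde\gamma_\delta$, where
\[
\gamma_\delta=e^{-\delta v}\gamma=\exp^*(e^{-\delta v}g\mu),\qquad\tilde\gamma_\delta=\exp^*((1-e^{-\delta v})g\mu),
\]
and likewise $\nu=\nu_\delta*\tilde\nu_\delta$. Note that $|\gamma_\delta|\le\nu_\delta$, $|\tilde\gamma_\delta|\le\tilde\nu_\delta\le\nu$, and $|\hat\gamma_\delta(t)|=Z(\delta)e^{-D_\delta(g,t)}$. We shall use the inequality
\begin{equation}\label{tri}
1-\cos((t-t')v)\le2\big(1-\Re(g(v)e^{-itv})\big)+2\big(1-\Re(g(v)e^{-it'v})\big).
\end{equation}
It follows from the triangle inequality if $|g(v)|=1$, and by convexity in general.

Assume \eqref{RV}. The uniform convergence theorem and Potter's bounds \cite[Chapter 1]{BGT} show that $R(y+v)\sim R(y)$ locally uniformly in $v$ and that, for $y\ge0$ and $\eps>0$,
\begin{equation}\label{potter}
\nu([y+v-1,y+v])\le eR(y+v)\ll_\eps e^{\eps|v|}R(y).
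\end{equation}
Moreover $\nu(y+\cdot)/R(y)$ tends vaguely to Lebesgue measure as $y\to\infty$. By \eqref{potter}, such limits commute with convolution by exponentially decaying kernels.

\begin{proposition}\label{propRV}
Assume \eqref{RV}, and let $k$ be a finite linear combination of translates of $k_0$. Let $y_n\to\infty$, let $g_n\to g$ weak$^*$ in $L^\infty(\mu)$, and put $\gamma^{(n)}=\exp^*(g_n\mu)$. Then
\[
\limsup_{n\to\infty}\frac{|k*\gamma^{(n)}(y_n)|}{R(y_n)}\le\Theta:=\sup_t|\hat k(t)|e^{-D(g,t)}.
\]
\end{proposition}

\begin{proof}
Along a subsequence, $\gamma^{(n)}(y_n+\cdot)/R(y_n)$ tends vaguely to $f(v)\dd v$ with $\|f\|_\infty\le1$, and then $k*\gamma^{(n)}(y_n+v)/R(y_n)\to k*f(v)$ locally boundedly. Let $\mathcal F$ be the set of all $f$ that arise in this way, for the given $g$, from any choice of the sequences. As $k*f$ is continuous, it suffices to show that $\|k*f\|_\infty\le\Theta$ on $\mathcal F$.

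Put $T_\delta=\gamma_\delta/Z(\delta)$. We claim that for all $f\in\mathcal F$ and $\delta>0$,
\begin{equation}\label{factor}
f=T_\delta*f_\delta\qquad\text{with }\|f_\delta\|_\infty\le1.
\end{equation}
Indeed, $\tilde\nu_\delta=\exp^*(-e^{-\delta v}\mu)*\nu$, and the first factor has an exponential moment and integral $1/Z(\delta)$. Hence $\tilde\nu_\delta(y+\cdot)/R(y)\to\mathrm dv/Z(\delta)$. Along a further subsequence we thus have $\tilde\gamma^{(n)}_\delta(y_n+\cdot)/R(y_n)\to f_\delta\dd v/Z(\delta)$ with $|f_\delta|\le1$. The measures $\gamma^{(n)}_\delta$ are dominated by $\nu_\delta$, and they tend weakly to $\gamma_\delta$ because their Fourier transforms converge. Passing to the limit in $\gamma^{(n)}=\gamma_\delta^{(n)}*\tilde\gamma_\delta^{(n)}$ gives \eqref{factor}.

We use \eqref{factor} twice. Given $\eps>0$, monotonicity in $\delta$ and compactness provide a $\delta$ such that $K=k*T_\delta\in L^1$ has $\|\hat K\|_\infty\le\Theta+\eps$. In $L^1[0,L]$, the functions $k*f=K*f_\delta$ and $K*(f_\delta1_{[0,L]})$ differ by at most $\int|K(v)|\min(|v|,L)\dd v=o(L)$. By Plancherel's theorem there is thus an $L$ with $\int_0^L|k*f|\le(\Theta+2\eps)L$ for all $f\in\mathcal F$. Taking $g_n=g$, we infer that
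\[
\int_y^{y+L}|k*\gamma(v)|\dd v\le(\Theta+3\eps)LR(y)\qquad\text{for all large }y.
\]
Integrate this against $e^{-\delta y}\dd y$, and now let $\delta\to0$. Since $\int R(y)e^{-\delta y}\dd y\sim Z(\delta)\to\infty$, we get $\|e^{-\delta v}(k*\gamma)\|_1\le(\Theta+3\eps+o(1))Z(\delta)$. But $e^{-\delta v}(k*\gamma)=(e^{-\delta v}k)*\gamma_\delta$ and $\|e^{-\delta v}k-k\|_1\to0$. Therefore $\limsup_{\delta\to0}\|k*T_\delta\|_1\le\Theta$. Finally, \eqref{factor} gives $\|k*f\|_\infty\le\|k*T_\delta\|_1$ for every $\delta$.
\end{proof}

In the rest of this section we assume \eqref{logRV}, that is, $R$ is regularly varying of index $\tau-1$. This implies \eqref{RV}. Karamata's Abelian theorem gives $Z(1/y)\sim\Gamma(\tau)yR(y)$. Since $\log Z$ is convex, it follows that $-Z'(\delta)/Z(\delta)\sim\tau/\delta$, and Karamata's Tauberian theorem yields
\begin{equation}\label{weakPNT}
\int_0^yv\dd\mu(v)\sim\tau y.
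\end{equation}
In the next three lemmas $y\to\infty$ along a sequence, and $g$ and the other parameters may depend on $y$. The first is a uniform version of Delange's theorem \cite{Del}. Positivity and analytic continuation replace the usual Tur\'an--Kubilius inequality.

\begin{lemma}\label{lemD}
Suppose that $\int_0^y(1-\Re g)\dd\mu\le B$, with $B$ fixed, and that $\int_{\eta y}^y(1-\Re g)\dd\mu\to0$ for each $\eta\in(0,1)$. Then
\[
m_g(y)=\exp\Big(\int_0^y(g-1)\dd\mu\Big)+o(1).
\]
\end{lemma}

\begin{proof}
On the space of finite tuples $(v_1,\dots,v_r)$, $r\ge0$, consider the probability measure
\[
\mathbb P_y=\frac{k_0(y-\sum v_j)}{R(y)}\sum_{r\ge0}\frac{\mu^{\otimes r}}{r!}.
\]
Then $m_g(y)=\E_y\prod g(v_j)$, and
\begin{equation}\label{first}
\E_y\sum_j\phi(v_j)=\int_0^y\phi(v)\frac{R(y-v)}{R(y)}\dd\mu(v).
\end{equation}

\emph{Step 1: removal of the largest primes.} We have $|1-g|^2\le2(1-\Re g)$ and $\mu([\eta y,y])\ll_\eta1$. Hence there is $z=o(y)$, $z\to\infty$, with $\int_z^y|1-g|\dd\mu\to0$. For $\phi(v)=v/y$ the quantity \eqref{first} is at most $1$, and by \eqref{weakPNT} the range $v\le(1-\eta)y$ contributes $1-\eta^\tau+o(1)$ to it. So the remaining range contributes at most $\eta^\tau+o(1)$. Consequently,
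\[
\E_y\sum_{v_j>z}|1-g(v_j)|\le\frac{2\eta^\tau}{1-\eta}+o(1)
\]
for every $\eta$. We may therefore assume that $g=1$ on $(z,\infty)$.

\emph{Step 2: positive perturbations.} Let $S=\sum_{v_j\le z}v_j$ and let $A$ be the event $S\le y/2$. If $\phi\ge0$ is uniformly bounded and supported in $(0,z]$, then
\begin{equation}\label{pos}
\E_y\Big[1_A\prod_j(1+\phi(v_j))\Big]=(1+o(1))\exp\Big(\int\phi\dd\mu\Big).
\end{equation}
To see this, expand the product. The left side becomes
\[
\int_{[0,y/2]}\frac{R(y-s)}{R(y)}\,\mathbb P_{y-s}(S\le y/2-s)\dd\big(\exp^*(\phi\mu)\big)(s).
\]
The integrand is bounded. It tends to $1$ when $s=o(y)$, since $\E_{y-s}S\ll z$ by \eqref{first} and \eqref{weakPNT}. The measure $\exp^*(\phi\mu)$ has mass $\exp\int\phi\dd\mu$ and, once normalized, has mean $\int v\phi\dd\mu\ll z$. This proves \eqref{pos}.

\emph{Step 3: continuation.} Write $g=1-\rho+ib$ with $\rho,b$ real, so that $b^2\le2\rho$ and $\int\rho\dd\mu\le B$. Fix $0<\eps<1$. For $w=(w_1,w_2)\in\mathbb C^2$ with $|\Re w_2|<\eps$, set
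\[
h_w=(1+\eps|b|)(1+w_1\rho+w_2b),\qquad\Phi_y(w)=e^{-\int(h_w-1)\dd\mu}\,\E_y\Big[1_A\prod_jh_w(v_j)\Big].
\]
Locally uniformly in $w$ we have $h_w-1=\eps|b|+w_2b+O(\rho)$, and so
\[
|h_w|\le1+\Re(h_w-1)+\tfrac12|h_w-1|^2\le1+\phi,\qquad\phi=\eps|b|+b\,\Re w_2+C\rho\ge0.
\]
By \eqref{pos}, the holomorphic functions $\Phi_y$ are locally uniformly bounded. If $w$ is real and $w_1>2$, then $h_w\ge(1+\eps|b|)(1-\eps|b|+\eps^2b^2)\ge1$, and \eqref{pos} gives $\Phi_y(w)\to1$. These points form a set of uniqueness, so Montel's theorem shows that $\Phi_y(-1,i)\to1$. With $W=e^{-\eps\int|b|\dd\mu}\prod(1+\eps|b(v_j)|)$, this reads
\[
\E_y\Big[1_AW\prod_jg(v_j)\Big]=(1+o(1))\exp\Big(\int(g-1)\dd\mu+\eps\int|b|(g-1)\dd\mu\Big).
\]
The last integral has modulus at most $2B$. Three further applications of \eqref{pos} give $\mathbb P_y(A)\to1$ and $\E_y[1_A(W-1)^2]\le e^{2B\eps^2}-1+o(1)$. It remains to let $\eps\to0$.
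\end{proof}

The next lemma expresses $m_g(y)$ through the values of $m_g$ at any smaller scale $1/\delta$.

\begin{lemma}\label{lemL}
Let $\delta\to0$ and $\delta y\to\infty$, and put $K_y(w)=k_0*\nu_\delta(y-w)/R(y)$. Then $K_y\tilde\nu_\delta$ is a probability measure on $[0,y]$, under which $\delta(y-w)$ converges in law to the gamma distribution of shape $\tau$. Furthermore, $K_y(w)\sim e^{-\delta(y-w)}R(y-w)/R(y)$ uniformly on $[0,y]$, and
\begin{equation}\label{local}
m_g(y)=\int_{[0,y]} m_g(y-w)K_y(w)\dd\tilde\gamma_\delta(w)+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
The total mass is $1$ because $\nu=\nu_\delta*\tilde\nu_\delta$. By \eqref{potter}, uniformly in $g$ and $s\ge0$,
\[
e^{\delta s}k_0*\gamma_\delta(s)-k_0*\gamma(s)=\int k_0(s-v)(e^{\delta(s-v)}-1)\dd\gamma(v)\ll\delta R(s).
\]
This gives the formula for $K_y$ and \eqref{local}. It also shows that, for fixed $\lambda>0$,
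\[
\int e^{-\lambda\delta(y-w)}K_y(w)\dd\tilde\nu_\delta(w)\sim\frac{k_0*\nu_{(1+\lambda)\delta}*\tilde\nu_\delta(y)}{R(y)}=m_h(y),
\]
where $h=1-e^{-\delta v}+e^{-(1+\lambda)\delta v}$ takes values in $[0,1]$. Now
\[
\int_0^\infty(1-h)\dd\mu=\log\frac{Z(\delta)}{Z((1+\lambda)\delta)}\to\tau\log(1+\lambda),\qquad\int_{\eta y}^\infty(1-h)\dd\mu\ll\frac1{\eta\delta y}\to0.
\]
Lemma \ref{lemD} gives $m_h(y)\to(1+\lambda)^{-\tau}$, the Laplace transform of the gamma law.
\end{proof}

\begin{lemma}\label{lemLip}
Suppose that $t$ and $D_{1/y}(g,t)$ stay bounded, and put $g_t(v)=g(v)e^{-itv}$. If $y'\sim y$, then
\begin{equation}\label{twist}
e^{-ity'}m_g(y')=\frac{m_{g_t}(y)}{1+it}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
First let $t=0$. Divide $[1+|y'-y|,y]$ into $J\to\infty$ intervals whose endpoints have a common ratio tending to infinity. On one of them the integral of $(1-\Re g)\dd\mu$ is $O(1/J)$; let $1/\delta$ be its geometric midpoint. Then $\delta y\to\infty$ and $\delta(1+|y'-y|)\to0$. By Lemma \ref{lemD},
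\[
m_g(s)=\exp\Big(\int_0^{1/\delta}(g-1)\dd\mu\Big)+o(1)
\]
uniformly for $\delta s$ in compact subsets of $(0,\infty)$. When $\delta(y-w)$ lies in such a set we therefore have $m_g(y'-w)=m_g(y-w)+o(1)$, and also $K_{y'}(w)\sim K_y(w)$. By Lemma \ref{lemL}, the other $w$ contribute arbitrarily little to \eqref{local}, at $y$ and at $y'$, if the compact set is large. Hence $m_g(y')=m_g(y)+o(1)$.

For general $t$, integration by parts gives
\[
e^{-ity'}m_g(y')=m_{g_t}(y')-it\int_0^{y'}e^{-(1+it)v}m_{g_t}(y'-v)\frac{R(y'-v)}{R(y')}\dd v.
\]
Apply the first case to $g_t$, and use \eqref{potter} and dominated convergence.
\end{proof}

\section{Proofs of Theorems \ref{thU} and \ref{thRV}}\label{secU}

\begin{proof}[Proof of Theorem \ref{thRV}]
The function $g=1$ must fall under (b) with $\alpha=0$. This forces $N(\lambda x)\sim\lambda N(x)$, and the uniqueness of $\alpha$ forces $\mu$ to be infinite. So \eqref{RV} is necessary.

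Assume \eqref{RV}. We have
\begin{equation}\label{abel}
\frac{\hat\gamma_\delta(t)}{1+\delta+it}=\int_0^\infty m_g(v)R(v)e^{-(\delta+it)v}\dd v.
\end{equation}
For $g=1$ and $t\ne0$, shifting $v$ by $\pi/|t|$ shows that this is $o(Z(\delta))$ as $\delta\to0$. Thus $D(1,t)=\infty$, and by \eqref{tri} every $D(g,\cdot)$ is finite at one point at most. Formula \eqref{abel} also gives $\limsup|m_g|\ge\sup_te^{-D(g,t)}/|1+it|$. The reverse inequality is Proposition \ref{propRV} with $k=k_0$. If $D(g,\alpha)<\infty$, apply the proposition to $k=k_0(\cdot+\log\lambda)-\lambda^{i\alpha}k_0$. Here $\hat k(\alpha)=0$, so $\Theta=0$, which gives the remaining relation in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thU}]
The function $\Delta(g,y)$ is continuous in $y$, since
\begin{equation}\label{mono}
0\le D_{1/y'}(g,t)-D_{1/y}(g,t)\le2\log\frac{Z(1/y')}{Z(1/y)}\qquad(y'\ge y),
\end{equation}
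and the same bounds hold for $\Delta(g,y')-\Delta(g,y)$. Put $\Psi(\Delta)=(1+\Delta)e^{-\Delta}$ and $\Psi(\infty)=0$. It suffices to prove that
\begin{equation}\label{goal}
\limsup_{n\to\infty}|m_{g_n}(y_n)|\le C_\tau\Psi(\Delta)
\end{equation}
whenever $y_n\to\infty$ and $\Delta(g_n,y_n)\to\Delta\in[0,\infty]$. Indeed, this gives \eqref{main}. Then \eqref{lip} follows from Lemma \ref{lemLip} if $\Delta<\infty$, and from \eqref{goal} and \eqref{mono} if $\Delta=\infty$. We may pass to subsequences freely.

\emph{The case $\Delta<\infty$.} Let $t_n$ attain the minimum in \eqref{Delta}; these numbers are bounded. Put $u_n(s)=e^{-it_nsy_n}m_{g_n}(sy_n)$. By Lemma \ref{lemLip} and \eqref{mono}, $u_n(s_n)-u_n(s_n')\to0$ whenever $s_n,s_n'\to s>0$. The Arzel\`a--Ascoli argument lets us assume that $u_n$ tends locally uniformly on $(0,\infty)$ to a continuous $u$ with $|u|\le1$. Let $U(s)=u(s)s^{\tau-1}$, and let $F$ be its Laplace transform. Karamata's theorem and Potter's bounds give, locally uniformly for $\Re z>0$,
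\begin{equation}\label{F}
F(z)=\lim_{n\to\infty}\int_0^\infty u_n(s)\frac{R(sy_n)}{R(y_n)}e^{-zs}\dd s=\lim_{n\to\infty}\frac{\widehat G_n(1+it_n+z/y_n)}{(1+it_n+z/y_n)\,y_nR(y_n)}.
\end{equation}
By the definition of $\Delta$, we have $|F(z)|\le\Gamma(\tau)e^{-\Delta}$ on $\Re z=1$. As $F$ is bounded on $\Re z\ge1$, the Phragm\'en--Lindel\"of principle extends this estimate to that half-plane.

By \eqref{weakPNT}, we may also assume that the images of $y_n^{-1}g_n(v)e^{-it_nv}v\dd\mu(v)$ under $v\mapsto v/y_n$ converge to $\tau\chi(s)\dd s$ with $|\chi|\le1$. Differentiating \eqref{F} shows that $-F'$ is $\tau F$ times the Laplace transform of $\chi$. In other words,
\[
sU(s)=\tau\int_0^s\chi(r)U(s-r)\dd r\qquad(s>0),
\]
both sides being continuous. For $a\ge1$, Plancherel's theorem now gives
\[
\int_0^\infty|sU(s)|^2e^{-2as}\dd s\le\frac{\Gamma(\tau+1)^2e^{-2\Delta}}{2a},\quad\text{whence}\quad\int_{1/(2a)}^{1/a}|U|\le e\,\Gamma(\tau+1)e^{-\Delta}.
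\]
Use this for $a=2^j$, $0\le j<J=\lceil\Delta/(\tau\log2)\rceil$, and use $|U(s)|\le s^{\tau-1}$ on $(0,2^{-J})$. We obtain
\[
|u(1)|\le\tau\int_0^1|U|\le\Big(1+e\,\Gamma(\tau+1)\Big(\tau+\frac\Delta{\log2}\Big)\Big)e^{-\Delta}.
\]
This is \eqref{goal}. The value $C_1=4$ is admissible because $1+e<4$ and $e/\log2<4$.

\emph{The case $\Delta=\infty$.} We may assume that $g_n\to g$ weak$^*$. If $D(g,t)=\infty$ for all $t$, Proposition \ref{propRV} gives \eqref{goal}. Otherwise let $D(g,\alpha)<\infty$, fix $\eps\in(0,1)$, and take a large $B>D(g,\alpha)+\log|1+i\alpha|$. For each fixed $Y$ we have $\Delta(g_n,Y)<B$ for large $n$. Hence there are $Y_n\to\infty$ with $\Delta(g_n,Y_n)=B$, and \eqref{mono} forces $y_n/Y_n\to\infty$. For $\eps Y_n\le s\le Y_n/\eps$ it also gives $|\Delta(g_n,s)-B|\le2\tau\log(1/\eps)+o(1)$, so the first case applies at these $s$. Lemma \ref{lemL} with $\delta=1/Y_n$ yields
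\[
\limsup_{n\to\infty}|m_{g_n}(y_n)|\le C_\tau\Psi\big(B-2\tau\log(1/\eps)\big)+1-\int_\eps^{1/\eps}\frac{s^{\tau-1}e^{-s}}{\Gamma(\tau)}\dd s.
\]
Let $B\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{thC}(i)}\label{secC1}

Put $k_1(v)=vk_0(v)$, so that $k_1*\gamma(y)=e^{-y}\int_1^{e^y}G(u)u^{-1}\dd u$.

Suppose first that $N(x)/x$ is unbounded; then so is $k_1*\nu$. If $g$ is the indicator of the complement of a bounded set, then $\nu$ is the convolution of $\gamma$ with a finite measure, so $k_1*\gamma$ is unbounded too. We can therefore alternately choose a large $y_j$ with $k_1*\gamma(y_j)\ge1$, and redefine $g$ as $0$ on a bounded interval beyond $y_j$ of $\mu$-measure at least $1$. The limiting $g$ violates \eqref{H0}.

Now assume $N(x)\ll x$, so that
\[
\nu([v,v+1])\ll1,\qquad\mu([v,v+1])\ll\frac{\sqrt{\log v}}v\qquad(v\ge2).
\]
Fix $T\ge1$; implied constants may depend on it. Put $E(t;I)=\int_I(1-\cos tv)\dd\mu(v)$, and note that $\sqrt{E}$ is subadditive in $t$. Let
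\[
\mathcal R(d,V)=\{|t|\le2T:\ E(t;(0,e^{3V}])\le d\}.
\]
We bound this set by a sumset argument of the kind used by Hal\'asz in \cite{H77}.

\begin{lemma}\label{lemR}
Let $V$ be large and $1\le d\le200\log V$. An $e^{-V}$-separated subset of $\mathcal R(d,V)$ has $O(d)$ points. It has $O(\sqrt d)$ points if its diameter is at most $V^{-1/2}$.
\end{lemma}

\begin{proof}
Let $I_W=(e^W,e^{3W}]$. There are constants $W_0,A\ge1$ with the following property:
\begin{itemize}
\item[$(*)$] if $W\ge W_0$, and $\mathcal T\subset[-2T,2T]$ is $e^{-W}$-separated with $E(t;I_W)\le W$ on $\mathcal T$, then $|\mathcal T|\le A\sqrt W$.
\end{itemize}
Indeed, $\mu(I_W)=2W+O(1)$ by \eqref{mertens}, so $P(v)=\sum_{t\in\mathcal T}e^{itv}$ satisfies $\Re\int_{I_W}P\dd\mu\ge|\mathcal T|W/2$. We apply the Cauchy--Schwarz inequality, Sobolev's inequality on unit intervals, and the mean-value bound $\int_X^{2X}(|P|^2+|P'|^2)\ll(X+e^W)|\mathcal T|$ of \cite{MV}. They give
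\[
|\mathcal T|^2W\ll\int_{I_W}|P|^2\dd\mu\ll\sqrt W\int_{e^W-1}^{e^{3W}+1}(|P|^2+|P'|^2)\frac{\mathrm dv}v\ll W^{3/2}|\mathcal T|,
\]
which is $(*)$.

Take a set as in the second assertion and translate it to a set $\mathcal T$ with minimum $0$ and maximum $h\le V^{-1/2}$. Then $\mathcal T\subset\mathcal R(4d,V)$. Let $K=\lfloor\sqrt{V/(4d)}\rfloor$. The points $jh+t$, with $0\le j<K$ and $t\in\mathcal T\setminus\{0\}$, satisfy the hypotheses of $(*)$ for $W=V$. Thus $K(|\mathcal T|-1)\le A\sqrt V$, and $|\mathcal T|\ll\sqrt d$.

Next let $t\in\mathcal R(4d,V)$ with $V^{-1/2}\le t\le1$. Let $W$ be a power of $3$ with $\max(W_0,\log(1/t))\le W\le(2At)^{-2}$. By $(*)$, some $jt$ with $0\le j\le\lceil A\sqrt W\rceil$ has $E(jt;I_W)>W$, and so $E(t;I_W)>(2A)^{-2}$. These $I_W$ are disjoint subsets of $(0,e^{3V}]$, and for small $t$ there are $\gg\log(1/t)$ of them. Hence $t\ge e^{-A'd}$ for a constant $A'$.

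Finally, $(*)$ with $W=(W_0+A')d$ covers $\mathcal R(d,V)$ by $O(\sqrt d)$ intervals of length $2e^{-W}<e^{-A'd}$. By the preceding paragraph, the part of $\mathcal R(d,V)$ in each has diameter at most $V^{-1/2}$. The first assertion now follows from the second.
\end{proof}

Let $D(g,t)=\infty$ for all $t$. In the norm $\sum_n\sup_{[n,n+1]}|k|$, the function $k_1$ is a limit of functions $k$ with $\hat k\in C_c^\infty$. So it suffices to prove $k*\gamma(y)\to0$ when $\hat k$ is smooth and supported in $[-T,T]$. With $H=\hat\gamma_{1/y}$, we have
\[
e^{-1}k*\gamma(y)+O(1/y)=k*\gamma_{1/y}(y)=\frac1{2\pi}\int\hat k(t)H(t)e^{ity}\dd t.
\]
Put $V=\frac13\log y$, $d_0=5\log\log y$, and $\mathcal M=\{|t|\le T:D_{1/y}(g,t)\le d_0\}$. By \eqref{tri}, $\mathcal M-\mathcal M\subset\mathcal R(11d_0,V)$.

There are $\gg\log V$ intervals $[e^{-9W},e^{-W}]$ with $W$ a power of $10$ in $[\sqrt V,V/10]$. By Lemma \ref{lemR}, only $O(\sqrt{\log V})$ of them meet $\mathcal R(11d_0,V)$. Choose one that does not, and put $U=e^{3W}$ and $L=e^{9W}$. If $\{t_j\}$ is a maximal $e^{-W}$-separated subset of $\mathcal M$, then every point of $\mathcal M$ lies within $1/L$ of some $t_j$. By \eqref{tri} and Lemma \ref{lemR}, with $W$ in place of $V$,
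\begin{equation}\label{count}
\#\{j:\ D_{1/U}(g,t_j)\le d\}\ll d\qquad(1\le d\le d_0),
\end{equation}
and for $d=d_0$ this counts all $j$. Fix a smooth $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $\hat k=\sum_j\hat\kappa_j+b$, where $\hat\kappa_j(t)=\hat k(t)\chi(L(t-t_j))$.

The function $e^{-it_jv}\kappa_j(v)$ and $L$ times its derivative are $\ll L^{-1}(1+|v|/L)^{-2}$. Also, $\int v(1+v/L)^2\dd\nu_{1/U}\ll U^2$. Therefore
\[
\kappa_j*\gamma_{1/U}(v)\ll\Big(e^{-D_{1/U}(g,t_j)}+\frac UL\Big)\frac UL\Big(1+\frac{|v|}L\Big)^{-2}.
\]
Now $\gamma_{1/y}$ is the convolution of $\gamma_{1/U}$ with a measure dominated by $\tilde\nu_{1/U}$. Moreover $\tilde\nu_{1/U}([v,v+U])\ll1$, because $\nu_{1/U}*\tilde\nu_{1/U}=\nu$ and $\nu_{1/U}([0,U])\gg U$. It follows that
\[
\sum_j|\kappa_j*\gamma_{1/y}(y)|\ll\sum_je^{-D_{1/U}(g,t_j)}+d_0U^{-2}.
\]
This tends to zero by \eqref{count}, since $\min_{|t|\le T}D_{1/U}(g,t)\to\infty$ by Dini's theorem.

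To treat $b$ we use Hal\'asz's device of the power $3/4$, as in \cite[Section 4]{DMV}. Plancherel's theorem gives $\int_{-T}^T|\hat\beta|^2\ll\sum_n|\beta|([n,n+1])^2$ for finite measures $\beta$. The measure $\rho=\exp^*(\frac34\mu)$ satisfies $v\rho=\frac34(v\mu)*\rho$ and $\rho([0,n])\ll n^{3/4}$, so $\rho([n,n+1])\ll n^{-1/4}\sqrt{\log n}$ for $n\ge2$. Consequently,
\[
\int_{-T}^T|H|^{3/2}\ll\sqrt y\log y,\qquad\int_{-T}^T|H'/H|^2\ll y\log y.
\]
On the support of $b$ we have $|H|\ll ye^{-d_0}$, and $\int|b'|\ll d_0$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int bHe^{ity}\dd t\ll\frac1y\int\big(|b'H|+|bH'|\big)\ll d_0e^{-d_0}+e^{-d_0/4}\log y=o(1).
\]
This completes the proof of (i).

\section{Proof of Theorem \ref{thC}(ii)}\label{secC2}

We construct measures $0\le\mu^\flat\le\mu$ on the positive integers such that $\mu-\mu^\flat$ has infinite mass, while $\nu^\flat=\exp^*\mu^\flat$ does not tend to zero. The unit mass at $n$ is written $[n]$.

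Say that $\mu$ has \emph{period} $q$ if $\mu-\sum_{m\ge1}[qm]/m$ decays exponentially. Then $\nu=P*\sum_{m\ge0}[qm]$ with $P$ exponentially decaying. So $\nu(n)-w(n)$ decays exponentially as $n\to\infty$, where the \emph{profile} $w$ is the periodization of $P$ modulo $q$. If $\bar w$ is its mean, then $\mu([1,y])-\log y$ tends to $\log\bar w$ plus Euler's constant. A pair $0\le\mu^\flat\le\mu$ of common period, with profiles $w^\flat\le w$, is \emph{admissible} if
\begin{equation}\label{adm}
\sup_n\frac{n\mu(n)}{\log^\theta(n+2)}<2,\qquad\sup_n\nu(n)<10,\qquad\sup_{y\ge1}|\mu([1,y])-\log y|<C_0.
\end{equation}
Here $C_0$ is a sufficiently large absolute constant. We use two operations on admissible pairs. Each can be made to change the pair as little as we please on any given finite set.

\emph{Operation I.} Let $\Lambda$ be a real measure on $\Z/q\Z$, non-negative away from $0$, with $\|\Lambda\|\le1/10$. Choose a finitely supported $\kappa$ on $[n_0,\infty)$ that projects to $\Lambda$, with $\|\kappa\|=\|\Lambda\|$ and $|\kappa(n)|\le1/(2n)$. Add it to $\mu$ and to $\mu^\flat$. For large $n_0$ both stay non-negative, and their profiles are convolved with $\exp^*\Lambda$.

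Nothing changes below $n_0$. The sequence $\exp^*\kappa-[0]$ has $\ell^1$ norm at most $e^{1/10}-1$ and supremum norm at most $1/n_0$. So from $n_0$ on, the new $\nu$ is at most $e^{1/10}\max w+o(1)$ as $n_0\to\infty$. Thus \eqref{adm} is preserved if $\max w\le9$ and $\bar w\ge1/4$. A larger $\Lambda$ can be applied in equal small portions, provided all the profiles $\exp^*(s\Lambda)*w$, $0\le s\le1$, obey these two bounds.

\emph{Operation II.} Assume $\max w\le3$ and $\bar w\ge1/2$. Fix $\theta'\in(1/2,\theta)$, let $Y$ be a large multiple of $q$, and put $\delta=1/(10Y)$. Let $\omega_m$ be the uniform distribution on the multiples of $q$ within $Y/\log^{\theta'}(mY)$ of $mY$. Replace $\mu$ by
\[
\mu'=e^{-\delta n}\mu+\kappa,\qquad\kappa=\sum_{m\ge1}c_m\omega_m,\quad c_m=\frac{1-e^{-m/10}}m,
\]
and treat $\mu^\flat$ in the same way. Since $\omega_m=[mY]$ for large $m$, the new pair has period $Y$. The assumption $\theta>1/2$ enters only through
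\begin{equation}\label{var}
\sum_mc_m\operatorname{Var}(\omega_m)\le Y^2\sum_m\frac1{m\log^{2\theta'}(mY)}=o(Y^2)\qquad(Y\to\infty).
\end{equation}

We check \eqref{adm} for large $Y$. The first bound persists because $\kappa$ is supported in $(Y/2,\infty)$ and $n\kappa(n)\ll q\log^{\theta'}n$. For the third, $\mu([1,y])$ changes by $o(1)$ if $y\le\sqrt Y$. For larger $y$, the two parts of $\mu'$ contribute $\log\min(y,Y)+O(1)$ and $\log\max(1,y/Y)+O(1)$, with absolute constants.

For the second bound, expand $\rho=\exp^*\kappa$ and group the terms $\omega_{m_1}*\dots*\omega_{m_j}$ according to $l=\sum m_i$. The $l$-th group has mass $r_l$, where $r_0=1$ and $r_l=1-e^{-1/10}<1/10$ for $l\ge1$. Its second moment about $lY$ is $\sum_{m\le l}c_m\operatorname{Var}(\omega_m)r_{l-m}=o(Y^2)$. Chebyshev's inequality, summed over the groups, shows that $\rho$ gives mass $r_l+o(1)$ to $[(l-\frac12)Y,(l+\frac12)Y)$, uniformly in $l$. Note that $\sum_{l\le m}r_le^{-(m-l)/10}=1$. Choose $n_1$ with $\nu(n)\le4$ for $n\ge n_1$. Then $\nu'=\nu_\delta*\rho$ satisfies $\nu'\le\nu$ below $Y/2$, and for $n\ge Y/2$,
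\[
\nu'(n)\le4\sum_{s\le n}\rho(s)e^{-\delta(n-s)}+10\rho((n-n_1,n])\le4e^{1/10}+2+o(1)<10.
\]

The new profile $w'$ is the periodization modulo $Y$ of $(1-e^{-1/10})\nu_\delta*\beta$, where $\beta=\exp^*\big(\sum c_m(\omega_m*[-mY]-[0])\big)$. By \eqref{var}, $\beta$ is a probability measure on $q\Z$ with mean $0$ and variance $o(Y^2)$. Let $h(\xi)=e^{-\{\xi\}/10}$, where $\{\xi\}$ is the fractional part. Then
\begin{equation}\label{prof}
w'=\beta*\big(w\,h(\cdot/Y)+r\big),\qquad\|r\|_{\ell^1(\Z/Y\Z)}\le\sum_{n\ge0}|\nu(n)-w(n)|.
\end{equation}
For large $Y$ we also have $\max w'\le4+10r_1<5$ and $\bar w'\ge0.9\,\bar w$. The analogue of \eqref{prof} holds for $w^\flat$.

\begin{lemma}\label{lemMod}
Let $\phi$ be a real trigonometric polynomial on $\mathbb R/\Z$ with mean zero, and let $\eps>0$. Let $\eta>0$ be small enough in terms of $\phi$ and $\eps$. Take an admissible pair of period $q$ with $\max w\le3$ and $\bar w\ge1/2$. For every large multiple $Y$ of $q$, the two operations lead to an admissible pair of period $Y$ whose profiles are within $\eps\eta$ of
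\[
w(n)(1+\eta\phi(n/Y))\qquad\text{and}\qquad w^\flat(n)(1+\eta\phi(n/Y)).
\]
\end{lemma}

\begin{proof}
No Fourier coefficient $\hat h(j)$ vanishes. Fix $B>10/\eps$ such that $1+B\hat\phi(j)/\hat h(j)\ne0$ for all $j$. There is a real trigonometric polynomial $p_0$ with mean zero and $e^{\hat p_0(j)}=1+B\hat\phi(j)/\hat h(j)$. Define $A$ and $\lambda$ by $A=B/\eta=(e^\lambda-1)\hat h(0)$. For small $\eta$ we have $\lambda\ge\max(3,\|p_0\|_\infty)$.

Apply Operation II, and then Operation I with
\[
\Lambda=\frac qY\sum_{n\in q\Z/Y\Z}\big(\lambda+p_0(n/Y)\big)[n]-(\log A)[0].
\]
This is allowed, because the measures $\exp^*(s\Lambda)$, $0\le s\le1$, are non-negative with mass $(e^\lambda/A)^s\in[1,1.2]$. Comparing Fourier coefficients, we find for large $Y$ that
\[
\exp^*\Lambda=\frac1A\Big([0]+\frac qY\sum_{n\in q\Z/Y\Z}p(n/Y)[n]\Big),
\]
where $p$ is the trigonometric polynomial with $p*h=A+B\phi$. By \eqref{prof} and Riemann sums, the final profile is $w'(n)/A+w(n)(1+\eta\phi(n/Y))+o(1)$ as $Y\to\infty$. Here $0\le w'/A\le\eps\eta/2$. The same computation applies to $w^\flat$.
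\end{proof}

We now describe one stage of the construction. It starts from an admissible pair of period $q$ with $\max w\le2$ and $\bar w\ge3/4$, and depends on a small $c>0$. The implied constants below are absolute. Choose a short interval $I\ni0$ and a real trigonometric polynomial $\phi$ with mean zero such that
\[
\phi(0)>c-c^2,\quad\phi<c\text{ everywhere},\quad\phi<c^2\text{ off }I,\quad\phi<\log c\text{ on }I+\tfrac12.
\]
If $I$ is short enough there is a continuous function with these properties and room to spare, and we take one of its Fej\'er means. Treating the cases $\xi\in I$, $\xi\in I+\frac12$, and the rest separately, we see that
\begin{equation}\label{hole}
e^{-c}\big(e^{\phi(\xi)}\cosh c+e^{\phi(\xi+1/2)}\sinh c\big)\le1+O(c^2)\qquad\text{for all }\xi.
\end{equation}

For a large $J$, apply Lemma \ref{lemMod} $J$ times with $\eps=c^2$ and $\eta=1/J$. Take the first period $Y_1$ to be an even multiple of $q$, and each later $Y_j$ to be an odd multiple of $Y_{j-1}$. Each step changes the mean of the profile by at most $c^2/J$, and the maximum stays below $2e^c+O(c^2)$, so the lemma remains applicable. The resulting profiles are $wf+O(c^2)$ and $w^\flat f+O(c^2)$, where
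\[
f(n)=\exp\Big(\frac1J\sum_{j\le J}\phi(n/Y_j)\Big)\le\frac1J\sum_{j\le J}e^{\phi(n/Y_j)}.
\]
The integer $b=Y_J/2$ is divisible by $q$, and $b/Y_j\equiv1/2\pmod1$ for every $j$. To finish the stage, apply Operation I with $\Lambda=c[b]-c[0]$, but add only the negative part of $\kappa$ to $\mu^\flat$. The pair remains admissible, and $\mu-\mu^\flat$ gains mass $c$. The profiles become
\[
w(n)e^{-c}\big(f(n)\cosh c+f(n+b)\sinh c\big)+O(c^2)\quad\text{and}\quad w^\flat(n)e^{-c}f(n)+O(c^2).
\]
By \eqref{hole}, the whole stage increases $\max w$ by at most $O(c^2)$. It changes $\bar w$ and $w^\flat(0)$ by $O(c^2)$.

Start from $\mu(n)=\mu^\flat(n)=1/n$, for which $q=1$ and $w=w^\flat=1$. Run the stages with $c=1/k$ for $k\ge k^*$. If $k^*$ is large, then $\max w\le2$, $\bar w\ge3/4$, and $w^\flat(0)\ge3/4$ after every stage. After stage $k$ we can thus pick $n_k>k$ with $\nu^\flat(n_k)>1/2$. We make the later changes so small on initial segments that the pairs converge pointwise, that $\nu^\flat(n_k)\ge1/2$ in the limit, and that half of each added mass $1/k$ survives.

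By \eqref{adm} and \eqref{mertens}, the limiting system $\mathrm d\Pi=\sum_ne^n\mu(n)[e^n]$ satisfies \eqref{logdens}, $N(x)\ll x$, and $\psi(x)\ll x(\log\log x)^\theta$. For $g=\mu^\flat/\mu$ we have $D(g,t)\ge\sum_n(\mu(n)-\mu^\flat(n))=\infty$ for all $t$. Yet $k_1*\gamma(n_k+1)\ge1/(2e)$ for all $k$, so \eqref{H0} fails. This proves (ii).

\begin{remark}
The example can be made discrete. Take $\lfloor e^n\mu(n)\rfloor$ primes equal to $e^n$, let $g=1$ on $\lfloor e^n\mu^\flat(n)\rfloor$ of them, and let $g=0$ on the others. This alters $\mu$ and $\mu^\flat$ by exponentially decaying sequences, so $\nu$ and $\nu^\flat$ are convolved with invertible elements of $\ell^1$. The hypotheses in (ii) and the failure of \eqref{H0} are unaffected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

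\bibitem{Dab} H.~Daboussi, \emph{Sur le th\'eor\`eme des nombres premiers}, C. R. Acad. Sci. Paris S\'er. I \textbf{298} (1984), 161--164.

\bibitem{DDV} G.~Debruyne, H.~G.~Diamond, J.~Vindas, \emph{$M(x)=o(x)$ estimates for Beurling numbers}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 469--483.

\bibitem{DMV} G.~Debruyne, F.~Maes, J.~Vindas, \emph{Hal\'asz's theorem for Beurling generalized numbers}, Acta Arith. \textbf{194} (2020), 59--72; arXiv:1902.03870.

\bibitem{Del} H.~Delange, \emph{Sur les fonctions arithm\'etiques multiplicatives}, Ann. Sci. \'Ecole Norm. Sup. \textbf{78} (1961), 273--304.

\bibitem{DZ} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers}, American Mathematical Society, 2016.

\bibitem{GHS} A.~Granville, A.~J.~Harper, K.~Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

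\bibitem{GS} A.~Granville, K.~Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.

\bibitem{H68} G.~Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{H77} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{LR} L.~Lucht, K.~Reifenrath, \emph{Mean-value theorems in arithmetic semigroups}, Acta Math. Hungar. \textbf{93} (2001), 27--57.

\bibitem{Mon} H.~L.~Montgomery, \emph{A note on the mean values of multiplicative functions}, Report No.~17, Institut Mittag-Leffler, 1978.

\bibitem{MV} H.~L.~Montgomery, R.~C.~Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

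\bibitem{V} J.~Vindas, \emph{The PNT does not imply $M(x)=o(x)$ for Beurling primes}, arXiv:2612.48932.

\bibitem{W} E.~Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 411--467.

\bibitem{Z87} W.-B.~Zhang, \emph{A generalization of Hal\'asz's theorem to Beurling's generalized integers and its application}, Illinois J. Math. \textbf{31} (1987), 645--664.

\end{thebibliography}

\end{document}
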